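\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\S{\Sigma}
\def\p{\partial}
\def\k{\kappa}
\def\<{\langle}
\def\>{\rangle}
\def\RR{\mathbb{R}}
\def\BB{\mathbb{B}}
\def\MM{\mathbb{M}}
\def\EE{\mathbb{E}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Mixed volumes and capillary hypersurfaces]{Mixed volumes and Alexandrov-Fenchel inequalities for capillary hypersurfaces in balls and horoballs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the weighted curvature integrals of a convex capillary hypersurface in a geodesic ball of a space form, or in a horoball, are the mixed volumes of two Euclidean convex bodies. This gives quadratic Alexandrov-Fenchel inequalities in these containers. An ordinary differential equation in the Lie sphere group then turns them into the sharp inequality between any two capillary quermassintegrals. The results hold for all strictly convex hypersurfaces if the contact angle is at most $\frac\pi2$, and for obtuse angles under an explicit condition on the curvature spheres.
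\end{abstract}
\maketitle

\section{Introduction}

The mixed volumes $v_k=\mathcal V(L_0[n+1-k],L_1[k])$ of two convex bodies in $\RR^{n+1}$ satisfy the Alexandrov-Fenchel inequality
\begin{equation}\label{AF}
v_k^2\ge v_{k-1}v_{k+1},\qquad 1\le k\le n,
\end{equation}
see \cite[Theorem 7.3.1]{Sch}. When $L_1$ is a ball, this quadratic inequality implies that balls minimize each quermassintegral if a lower one is fixed. In curved spaces and curved containers there is no evident Minkowski addition, and such comparisons have been approached by curvature flows or by variational methods. For closed convex hypersurfaces they were completed only recently, by Luo-Wei-Zhou \cite{LWZ} in the sphere and by Wei-Zhang \cite{WZ} in hyperbolic space.

For hypersurfaces with boundary in the unit ball $\BB^{n+1}$, the quermassintegrals $W_0,\dots,W_n$ were introduced by Scheuer-Wang-Xia \cite{SWX} for a free boundary and by Weng-Xia \cite{WeX} for a contact angle $\theta\le\frac\pi2$. Both papers compare $W_n$ with the others; see \cite{CHL} for a free boundary in space forms. Pan-Scheuer \cite{PS} treated the remaining pairs under a stronger convexity assumption. Capillary hypersurfaces in hyperbolic space were studied by Mei-Weng \cite{MW} in a half-space and by Guo-Weng \cite{GW} in a horoball. The theory is most complete in the Euclidean half-space, where Minkowski addition is available. There, after \cite{WWX,HWYZ}, Mei-Wang-Weng-Xia \cite{MWWX} obtained mixed volumes, quadratic inequalities and all angles $\theta\in(0,\pi)$. In this paper we find the mixed volumes that belong to a curved container, and we derive the quermassintegral inequalities from them.

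\medskip

Let $n\ge2$ and let $\MM$ be the $(n+1)$-dimensional simply connected space form of curvature $K\in\{-1,0,1\}$. Throughout, $B\subset\MM$ is either a geodesic ball with center $o$ and radius $R$, where $R\le\frac\pi2$ if $K=1$, or a horoball. Its outward unit normal is $\bar N$. A \emph{$\theta$-capillary hypersurface}, $\theta\in(0,\pi)$, is a smooth, properly embedded closed $n$-disk $\S\subset\bar B$ with a unit normal $\nu$ such that
\[
\<\nu,\bar N\>=-\cos\theta\quad\text{along }\p\S .
\]
Let $\widehat\S$ be the part of $\bar B$ out of which $\nu$ points, and $\widehat{\p\S}=\widehat\S\cap\p B$. We write $h$ for the Weingarten map, $\k_i$ for its eigenvalues and $H_k=\binom nk^{-1}\sigma_k(h)$. We call $\S$ strictly convex if $h>0$. The model examples are the \emph{caps} $C_{\theta,r}$, that is, the umbilical $\theta$-capillary hypersurfaces with $h=1/r>0$. In a horoball they exist only for $1/r>-\cos\theta$.

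Put $\sn\rho=\sinh\rho,\ \rho,\ \sin\rho$ for $K=-1,0,1$, and $\cs=\sn'$. In a geodesic ball we choose a unit vector $e\in T_o\MM$, the \emph{axis}, and set $V(\exp_o\rho y)=\sn\rho\,\<y,e\>$ for $|y|=1$. In the horoball $\{x_{n+1}>1\}$ of the upper half-space model we set $V=1/x_{n+1}$. Two weights $\varphi,\psi$ on $\S$ are defined in \eqref{weights}. In $\BB^{n+1}$ they are the weights of the Minkowski formula in \cite{WX,WeX}:
\[
\varphi=\Big\<\<x,e\>x-\tfrac{1+|x|^2}{2}e,\ \nu\Big\>,\qquad \psi=\<x+\cos\theta\,\nu,\ e\>.
\]
Our first result is the quadratic inequality.

\begin{thm}\label{thm1}
Let $\theta\in(0,\pi)$ and let $\S\subset\bar B$ be a strictly convex $\theta$-capillary hypersurface with
\begin{equation}\label{static}
V\k_i>\p_\nu V,\qquad 1\le i\le n.
\end{equation}
Then there are convex bodies $L_0,L_1\subset\RR^{n+1}$ such that the numbers $I_k:=(n+1)\mathcal V(L_0[n+1-k],L_1[k])$ satisfy
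\begin{equation}\label{Ik}
I_k=\int_\S H_k\varphi\,dA,\qquad I_{k+1}=\int_\S H_k\psi\,dA,\qquad 0\le k\le n.
\end{equation}
In particular, for $1\le k\le n$,
\begin{equation}\label{quad}
I_k^2\ge I_{k-1}I_{k+1}.
\end{equation}
Equality holds if and only if $\S$ is a cap.
\end{thm}

In $\BB^{n+1}$, if a prime denotes the projection to $e^\perp$, the two bodies are the convex hulls of the images of $\S$ under
\[
\Big(x',\ \tfrac{1-|x|^2}{2}\Big)\qquad\text{and}\qquad\big(\nu',\ -\cos\theta-\<x,\nu\>\big).
\]
Condition \eqref{static} is known as static convexity. For \emph{closed} static convex hypersurfaces in space forms, inequalities between three weighted curvature integrals are due to Xia \cite{Xia} in the lowest order and to Xu \cite{Xu}; see also Bi-Hu \cite{BH}. Theorem \ref{thm1} is their capillary counterpart.

The quermassintegrals $W_k(\S)$ carry no weights. They are recalled in Section \ref{sec-quer}, where we also note that $f_k(r):=W_k(C_{\theta,r})$ is strictly increasing. To compare them we use a strengthening of \eqref{static}, which we call \emph{admissibility} (Definition \ref{adm}). A strictly convex $\S\subset\bar\BB^{n+1}$ is admissible if, for some axis $e$, each closed curvature ball $\bar B(x-\nu/\k_i,1/\k_i)$
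\begin{itemize}
\item[(a)] has its center in $\{\<x,e\>>0\}$,
\item[(b)] does not contain the point $-e$,
\item[(c)] is not contained in $\{\<x,e\>\le-\cos\theta\}$.
\end{itemize}

\begin{thm}\label{thm2}
Let $\theta\in(0,\pi)$ and let $\S\subset\bar B$ be an admissible $\theta$-capillary hypersurface. Then for all $0\le l<k\le n$, the number $W_l(\S)$ lies in the range of $f_l$ and
\begin{equation}\label{main}
W_k(\S)\ge (f_k\circ f_l^{-1})\big(W_l(\S)\big).
\end{equation}
Equality holds if and only if $\S$ is a cap.
\end{thm}

Admissibility is automatic unless the angle is obtuse.

\begin{cor}\label{cor}
A strictly convex $\theta$-capillary hypersurface is admissible, so that both theorems apply to it, in each of the following cases.
\begin{enumerate}
\item $\theta\le\frac\pi2$, and $B$ is any of the above geodesic balls or a horoball.
\item $\theta>\frac\pi2$, $B=\BB^{n+1}$ and $|\cos\theta|<\k_i<1/|\cos\theta|$ for all $i$.
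\item $\theta>\frac\pi2$, $B$ is a horoball and $\k_i>1$ for all $i$.
\end{enumerate}
\end{cor}

For obtuse angles the admissible class is larger than (2) and (3). It is open and contains all caps. Also, every strictly convex capillary hypersurface of the Euclidean half-space satisfies (a)--(c) once it is mapped conformally into a small neighborhood of $e$ in $\bar\BB^{n+1}$. We do not know whether \eqref{main} holds for \emph{all} convex hypersurfaces when $\theta>\frac\pi2$, and we do not treat the hyperbolic half-space.

The proofs use Lie sphere geometry \cite{Cec}, in which the capillary condition becomes orthogonality to one fixed vector $c\in\RR^{n+2,2}$. A linear projection of the points and tangent hyperplanes of $\S$ gives two convex hypersurfaces with parallel tangent spaces. The capillary condition says that their boundaries lie in a common hyperplane, and this leads to Theorem \ref{thm1}. For Theorem \ref{thm2} we move $\S$ with normal speed
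\[
\psi-\lambda(t)\varphi,\qquad \lambda=I_{l+1}/I_l .
\]
This preserves $W_l$ and, by \eqref{quad}, does not increase $W_k$. The motion consists of Lie sphere transformations fixing $c$, so no partial differential equation has to be solved. It plays the role of taking parallel bodies and rescaling in $\RR^{n+1}$.

\medskip
\textbf{Plan of the paper.} Section \ref{sec2} sets up the lift and the quermassintegrals, and proves Theorem \ref{thm1} and Corollary \ref{cor}. Section \ref{sec3} studies the flow and ends with the proof of Theorem \ref{thm2}.

\section{Capillary hypersurfaces and mixed volumes}\label{sec2}

\subsection{Notation and the Lie lift}

Let $\EE=\RR^{n+2,2}$, with scalar product $(\cdot,\cdot)$. Fix nonzero orthogonal vectors $p,q$ with $(p,p)=-1$ and $(q,q)=-K$.

If $K=\pm1$, realize $\MM$ as a component of the quadric $(x,x)=K$ in $\{p,q\}^\perp$, and put $P=x+Kq$. If $K=0$, choose a null vector $q^*\perp p$ with $(q,q^*)=-1$, identify $\MM$ with $\{p,q,q^*\}^\perp$ so that $o=0$, and put $P=x+q^*+\frac12|x|^2q$. In all cases $P:\MM\to\EE$ is an isometric embedding. For a hypersurface with unit normal $\nu$, put $T=dP(\nu)+p$. Then $P,T$ span a null plane, both are orthogonal to $dP(T\S)$, and
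\begin{equation}\label{norm}
(P,p)=(T,q)=0,\qquad (P,q)=(T,p)=-1.
\end{equation}
The Weingarten equation reads $dT=dP\circ h$. The \emph{curvature spheres} of $\S$ are the null vectors
\[
S_i=\k_iP-T,\qquad\text{so that}\quad (S_i,p)=1,\quad (S_i,q)=-\k_i .
\]

Let $\k_0\ge0$ be the principal curvature of $\p B$. The unit vector $m=\k_0P-dP(\bar N)$ is constant along $\p B$. It satisfies $(m,q)=-\k_0$ and $B=\{(P,m)>0\}$. Set
\[
c=m+\cos\theta\,p,\qquad w=(P,c),\qquad u=(T,c).
\]
Then $(c,c)=\sin^2\theta$. At points of $\p B$ we have $u=-\<\nu,\bar N\>-\cos\theta$. Thus, with $\mu$ the outward unit conormal of $\p\S$, a $\theta$-capillary hypersurface satisfies
\begin{equation}\label{bc}
w=u=0,\qquad \p_\mu w<0\qquad\text{along }\p\S .
\end{equation}
We call any immersed disk in $\MM$ satisfying \eqref{bc} a \emph{capillary immersion}. For such a disk $\p_\mu w=-\sin\theta$.

Next we fix vectors $e,a,b$ with
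\begin{equation}\label{eab}
e\perp p,q,c,\qquad a\perp p,c,\quad (a,q)=-1,\qquad b\perp q,c,\quad (b,p)=1,
\end{equation}
such that $V=(P,e)$, and hence $V_\nu:=\p_\nu V=(T,e)$.

\emph{Horoball.} Here $\k_0=1$. We take the null vector $e=-q-m$, and any $a,b$ as in \eqref{eab}.

\emph{Geodesic ball.} Here $\{p,q,c\}^\perp=T_o\MM$ and $e$ is the axis. The space $\spn(p,q,c)$ has signature $(1,2)$, so the orthogonal complement $\Pi$ of $c$ in it is a negative definite plane. We take $a,b\in\Pi$, namely
\[
\begin{array}{lll}
a=\cs R\,o+Kq,\quad& b=-p-K\sn R\cos\theta\,o\quad&\text{if }K=\pm1,\\[2pt]
a=q^*+\frac12R^2q,& b=-p+R\cos\theta\,q&\text{if }K=0.
\end{array}
\]
Let $\rho$ be the distance to $o$ and $\Psi=\sn\rho\,\p_\nu\rho$. Then $(P,a)$ equals $K(\cs R\cs\rho-1)$ if $K=\pm1$, and $-\frac12(R^2+\rho^2)$ if $K=0$. In all cases
\begin{equation}\label{pairings}
\begin{aligned}
(P,a)&<0,& (T,a)&=-\cs R\,\Psi,\\
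(P,b)&=-\sn R\cos\theta\cs\rho,\qquad& (T,b)&=1+K\sn R\cos\theta\,\Psi .
\end{aligned}
\end{equation}

In both settings the weights are defined by
\begin{equation}\label{weights}
Z=V\,T-V_\nu P,\qquad \varphi=-(Z,a),\qquad \psi=(Z,b).
\end{equation}
Note that $(S_i,e)=V\k_i-V_\nu$, and that $V$ and its gradient are bounded on $\bar B$.

\subsection{Quermassintegrals and their first variation}\label{sec-quer}

We follow the construction of \cite{WeX}. Let $\hat h$ be the Weingarten map of $\p\S$ in $\p B$, with normalized mean curvatures $\hat H_j$. As $\p B$ is umbilical, $\mu$ is a principal direction, and the restriction of $h$ to $T\p\S$ is
\begin{equation}\label{hprime}
h'=\sin\theta\,\hat h-\k_0\cos\theta .
\end{equation}
Consider a family of $\theta$-capillary hypersurfaces with normal speed $f$. Its boundary has conormal speed $f\cot\theta$ and moves in $\p B$ with speed $\hat f=f/\sin\theta$. Differentiating the angle condition gives $\sin\theta\,\p_\mu f=(\k_0+\cos\theta\,h_{\mu\mu})f$. The usual integration by parts then yields, for $0\le k\le n-1$,
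\begin{equation}\label{dH}
\frac{d}{dt}\int_\S H_k=\int_\S\big((n-k)H_{k+1}-kKH_{k-1}\big)f+\int_{\p\S}\beta_k\hat f,
\end{equation}
where $\binom nk\beta_k=\cos\theta\,\sigma_k(h')-\k_0\sigma_{k-1}(h')$. Terms with index $-1$ are omitted. By \eqref{hprime}, $\beta_k=\sum_{j\le k}\beta_{kj}\hat H_j$ with constants $\beta_{kj}$.

The quermassintegrals of $\widehat{\p\S}$ in the space form $\p B$ are given by $\widehat W_0=|\widehat{\p\S}|$ and
\[
(n-1-j)\widehat W_{j+1}=\int_{\p\S}\hat H_j+j(K+\k_0^2)\widehat W_{j-1},\qquad 0\le j\le n-2 .
\]
The closed case of \eqref{dH} shows that $\frac{d}{dt}\widehat W_j=\int_{\p\S}\hat H_j\hat f$. Define $W_0=|\widehat\S|$ and
\begin{equation}\label{defW}
(n-k)W_{k+1}=\int_\S H_k+kKW_{k-1}-\sum_{j\le k}\beta_{kj}\widehat W_j,\qquad 0\le k\le n-1 .
\end{equation}
By induction we obtain
\begin{equation}\label{var}
\frac{d}{dt}W_k=\int_\S H_kf\,dA,\qquad 0\le k\le n .
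\end{equation}
For instance, $nW_1=|\S|-\cos\theta\,|\widehat{\p\S}|$. In $\BB^{n+1}$, the functional $W_{k,\theta}$ of \cite{WeX} is $\frac{n+1-k}{n+1}W_k$.

In a conformal half-space picture of $B$, coaxial caps are homothetic with respect to the center of their bases. So they are nested, and by \eqref{hprime} they grow with $r$. Hence $f_k'>0$ by \eqref{var}.

\subsection{Proof of Theorem \ref{thm1}}

We use Tietze's theorem that a closed, connected, locally convex subset of Euclidean space is convex \cite{Val}. It gives the following version of Hadamard's theorem.

\begin{lem}\label{hadamard}
Let $F$ be an immersion of the closed $n$-disk into $\RR^{n+1}$ with definite second fundamental form. Suppose that $F_{n+1}=0$ and $\p_\mu F_{n+1}<0$ on the boundary. Then $F$ is an embedding, $F_{n+1}>0$ in the interior, and the image bounds a convex body together with a flat base in $\{y_{n+1}=0\}$.
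\end{lem}

\begin{proof}
The critical points of $F_{n+1}$ are finitely many nondegenerate extrema, and their complement is connected. The ascending gradient lines divide this complement into the open basins of the maxima, so there is exactly one maximum. A descending line reaches either the boundary or a minimum. Both conditions are open, so there is no interior minimum.

Thus $F_{n+1}>0$ in the interior. The levels below the maximum are spheres, immersed in parallel hyperplanes with definite second fundamental form. Their Gauss maps form a continuous family of coverings of $\mathbb S^{n-1}$, with one sheet near the maximum. Hence every level is an embedded ovaloid. The union of the convex sets they bound is compact, connected and locally convex, and therefore convex.
\end{proof}

Let $\S$ be a capillary immersion with $h>0$ and \eqref{static}. By \eqref{norm} and \eqref{eab}, we can define
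\[
X=[P-a],\qquad Y=[T+b]\qquad\text{with values in}\quad\mathbb A:=\{p,q\}^\perp/\RR e\cong\RR^{n+1}.
\]
Then $dY=dX\circ h$. The functional $(\cdot,c)$ descends to $\mathbb A$ and serves as the last coordinate. Its values on $X$ and $Y$ are $w$ and $u$.

The vector $Z$ in \eqref{weights} is orthogonal to $e$, $P$, $T$ and $dP(T\S)$. So at each point of $\S$ it defines a functional $\ell=(Z,\cdot)$ on $\mathbb A$, with
\begin{equation}\label{ell}
\ell(dX)=0,\qquad \ell(X)=\varphi,\qquad \ell(Y)=\psi,\qquad d\ell(dX)=(dZ,dP)=Vh-V_\nu>0 .
\end{equation}
Let $\alpha,\beta\ge0$, not both zero. It follows that $\alpha X+\beta Y$ is an immersion with outer conormal $\ell$ and second fundamental form $(Vh-V_\nu)(\alpha+\beta h)>0$. By \eqref{bc} and $\p_\mu u=h_{\mu\mu}\p_\mu w$, Lemma \ref{hadamard} applies to it. In particular $X$ is injective and $w>0$ in the interior. Hence \emph{$\S$ is automatically properly embedded in $\bar B$.}

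Let $L_0$ and $L_1$ be the convex hulls of $X(\S)$ and $Y(\S)$. The normal cone of $L_0$ at $X(z)$ equals that of $L_1$ at $Y(z)$. Indeed, both are generated by $\ell_z$ if $z$ is an interior point, and by $\ell_z$ and $-(\cdot,c)$ if $z\in\p\S$. These cones cover $\mathbb A^*$. So every functional attains its maxima on $X(\S)$ and $Y(\S)$ at a common point $z$. Therefore $L_0+tL_1$ is the convex hull of $(X+tY)(\S)$ for $t\ge0$.

\begin{lem}\label{det}
There is a constant volume form on $\mathbb A$ such that, for every orthonormal frame $v_1,\dots,v_n$ of $\S$ and every $\xi\in\mathbb A$,
\[
\det\big(\xi,dX(v_1),\dots,dX(v_n)\big)=\pm\ell(\xi).
\]
\end{lem}

\begin{proof}
Put $E_i=dP(v_i)$. Complete $E_1,\dots,E_n,P,T$ to a basis of $\EE$ by two vectors that are orthogonal to the $E_i$ and dual to $P,T$. This basis has unit volume. Expanding $\xi$ and $e$ in it gives
\[
\det\nolimits_\EE(\xi,E_1,\dots,E_n,e,P,T)=\pm\big((e,P)(\xi,T)-(e,T)(\xi,P)\big)=\pm(Z,\xi).
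\]
If $\xi\perp p,q$, the first $n+2$ entries lie in the $(n+2)$-dimensional space $\{p,q\}^\perp$. So $P,T$ may be replaced by $a,-b$, and $\det_\EE(\,\cdots,e,a,-b)$ is the required form.
\end{proof}

Choose a Euclidean structure on $\mathbb A$ with this volume form. By Lemma \ref{det}, the surface area measure of $L_0+tL_1$ is the image of $|\ell|\det(1+th)\,dA$ under the injective Gauss map $\ell/|\ell|$, plus an atom at the normal of the base. We compare powers of $t$. Away from that atom,
\begin{equation}\label{areameasure}
S(L_0[n-k],L_1[k],\cdot)=(\ell/|\ell|)_*\big(|\ell|H_k\,dA\big).
\end{equation}
The support functions of $L_0$ and $L_1$ vanish at the normal of the base. Integrating them against \eqref{areameasure} and using \eqref{ell} gives \eqref{Ik}. Both bodies have interior points, so all $I_k$ are positive, and \eqref{quad} is \eqref{AF}.

We may also translate each body so that the origin lies in the relative interior of its base. This does not change the mixed volumes. It replaces $\varphi,\psi$ by functions $\tilde\varphi,\tilde\psi$ with
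\begin{equation}\label{positive}
\tilde\varphi>0,\quad\tilde\psi>0,\qquad I_k=\int_\S H_k\tilde\varphi,\quad I_{k+1}=\int_\S H_k\tilde\psi .
\end{equation}

On a cap, $I_k=r^{-k}I_0$, so equality holds in \eqref{quad}. Conversely, suppose that equality holds for some $k$. If $\mathcal V(L,L',\mathcal C)^2=\mathcal V(L,L,\mathcal C)\mathcal V(L',L',\mathcal C)>0$, then the measures $S(L,\mathcal C,\cdot)$ and $S(L',\mathcal C,\cdot)$ are proportional \cite[Theorem 7.4.2]{Sch}. So \eqref{areameasure} gives $H_k=\lambda H_{k-1}$ for a constant $\lambda>0$. By \eqref{Ik}, $I_{k+1}=\lambda I_k$ and $I_k=\lambda I_{k-1}$.

If $k<n$, Newton's inequality gives $H_{k+1}\le\lambda H_k$, while $\int(H_{k+1}-\lambda H_k)\tilde\varphi=0$. If $k=n$, it gives $H_{n-1}\ge\lambda H_{n-2}$, while $\int(H_{n-1}-\lambda H_{n-2})\tilde\psi=0$. In both cases Newton's inequality is an equality everywhere. Hence $\S$ is umbilical, and Theorem \ref{thm1} is proved. \qed

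\subsection{Admissible hypersurfaces}

For a geodesic ball we write $\eta\cdot\eta'=-(\eta,\eta')$ for the positive definite product on $\Pi$, and $|\eta|$ for its norm. Let $\mathcal C\subset\Pi$ be the closed convex cone generated by $a$ and $b$. Define the open cone
\[
\mathcal K=\big\{\xi\in\EE:\ (\xi,e)>0,\ \ |\eta|(\xi,e)>(\xi,\eta)\ \text{ for all }\eta\in\mathcal C\setminus\{0\}\big\}.
\]

\begin{defn}\label{adm}
A strictly convex $\theta$-capillary hypersurface in a geodesic ball is \emph{admissible} if, for some axis $e$, all its curvature spheres lie in $\mathcal K$. In a horoball it is admissible if \eqref{static} holds and $\k_i>-\cos\theta$ for all $i$.
\end{defn}

Caps are admissible. In a geodesic ball, the cap with axis $e$ has $S=\zeta+|\zeta|e$, where $\zeta=a/r+b$, and $\mathcal C$ contains no line. In a horoball, a cap has $(S,e)=1/r+\cos\theta$.

Let us check that (a)--(c) in the introduction imply admissibility in $\BB^{n+1}$. Condition (a) says $(S,e)>0$, and (c) is the inequality for $\eta=b$. For $\eta=a+rb$ with $r\ge0$ we have $|\eta|=d:=\sqrt{1+2r\cos\theta+r^2}$. If the curvature ball has center $y$ and radius $\varrho$, then \eqref{pairings} gives
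\[
2\varrho\big(|\eta|(S,e)-(S,\eta)\big)=|y+de|^2-(\varrho-r)^2 .
\]
This is positive unless one of the balls $\bar B(y,\varrho)$ and $\bar B(-de,r)$ contains the other. The second ball contains $-e$ and lies in $\{\<x,e\>\le-\cos\theta\}$. So (b) and (c) exclude both inclusions.

The next lemma produces an axis.

\begin{lem}\label{axis}
Let $F_1,F_2:\S\to\RR^{n+1}$ be continuous, with $\<F_1(y),F_2(z)\>\le0$ for all $y,z$. Assume that the inequality is strict whenever $y\ne z$ and one of the two points is interior. Then there is a unit vector $e$ with $\<F_1,e\>>0>\<F_2,e\>$ on $\S$.
\end{lem}

\begin{proof}
Otherwise $0$ lies in the convex hull of $F_1(\S)\cup(-F_2(\S))$. Then there are finite sums $\sum\alpha_iF_1(y_i)=\sum\beta_jF_2(z_j)=:v$ with nonnegative coefficients, not all zero. We get $|v|^2\le0$, so $v=0$. Pairing the two sums with $F_2(z)$ and $F_1(z)$, for a new interior point $z$, shows that all coefficients vanish. This is a contradiction.
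\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The region $\widehat\S$ is locally convex. By Tietze's theorem in a projective model it is convex. So it lies in the tangent half-space $\mathcal H_z$ at each $z\in\S$.

(1) We first show that the outward radial direction makes an angle of at least $\frac\pi2$ with $\nu$. In a horoball, radial geodesics are those issuing from the ideal center, which we also denote by $o$.

Let $z\in\p\S$. Since $\theta\le\frac\pi2$, the center $o$ is not in the interior of $\mathcal H_z$. So an outward radial geodesic cannot leave $\mathcal H_z$ within $\bar B$. Moreover, $\mathcal H_z\cap\p B$ is a geodesic ball of $\p B$ no larger than a hemisphere, or a ball or half-space in the horosphere. If $y\in\p B\setminus\widehat{\p\S}$ and $z$ is a point of $\widehat{\p\S}$ nearest to $y$, it follows that $y\notin\mathcal H_z$. Thus
\[
\p B\cap\bigcap_{z\in\p\S}\mathcal H_z=\widehat{\p\S}.
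\]
Consequently the outward radial segment from any $x\in\S\setminus\{o\}$ ends in $\widehat{\p\S}$. By convexity it lies in $\widehat\S$, which proves the assertion.

In a horoball the assertion means $V_\nu\le0$, so $\S$ is admissible. In a geodesic ball it means $\Psi\le0$. Let $\vec x,\vec\nu$ be the components of $P,T$ in $T_o\MM$. Then
\[
\<\vec x(y),\vec\nu(z)\>=(P(y),T(z))+\cs\rho(y)\,\Psi(z),\qquad \mathcal H_z=\{(P,T(z))\le0\}.
\]
By strict convexity, Lemma \ref{axis} applies and gives an axis with $V>0>V_\nu$. Hence $(S_i,e)>0$. By \eqref{pairings}, also $(S_i,a)<0$ and $(S_i,b)<0$. So $S_i\in\mathcal K$.

(2) Put $\alpha=|\cos\theta|$. The Gauss map embeds $\S$ as a domain $D\subset\mathbb S^n$. On $D$, the function $u=\alpha-\<x,\nu\>$ satisfies $\nabla^2u+u=\alpha-h^{-1}<0$. It vanishes on $\p D$ with negative outward derivative. So $\p D$ is strictly convex, and $D$ is a convex body in an open hemisphere, cf.\ \cite{dCW}.

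The $1$-homogeneous extension of $u$ is therefore concave, positive inside the cone over $D$, and strictly concave in nonradial directions. Its gradient is $\alpha\nu-x$. This gives
\[
\<(x-\alpha\nu)(y),\nu(z)\>\le-u(z)\le0,
\]
where the first inequality is strict for $y\neq z$. Lemma \ref{axis} yields $e$ with $\<x-\alpha\nu,e\>>0>\<\nu,e\>$. Since $\alpha\k_i<1$, we get $(S_i,e)>0$ and $(S_i,b)=\alpha\k_i-1<0$.

On $\S$ we have $w=\frac12(1-|x|^2)$ and $d(u-\alpha w)=dw\circ(h-\alpha)$. At a critical point, the Hessian of $u-\alpha w$ is $-(h-\alpha)(1-\<x,\nu\>h)$. This is negative definite because $\<x,\nu\>\le\alpha$. So the minimum of $u-\alpha w$ is attained on $\p\S$, and $u\ge\alpha w$. Equivalently, $\<x,\nu\>\le\frac\alpha2(1+|x|^2)$. Hence $(S_i,a)=\<x,\nu\>-\frac{\k_i}2(1+|x|^2)<0$, and $S_i\in\mathcal K$.

(3) This follows from $|V_\nu|\le V$.
\end{proof}

\section{A flow by Lie sphere transformations}\label{sec3}

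\subsection{Evolution equations}

Let $G\in O(\EE)$ with $Gc=c$. Suppose that each null plane $G\spn(P,T)$ meets $\{p,q\}^\perp$ trivially. Then it has a unique basis $P',T'$ satisfying \eqref{norm}. We have $(dP',T')=0$, and $P',T'\perp c$ on $\p\S$. If $P'$ is an immersion into $P(\MM)$, it therefore defines a hypersurface $G\S$ with lift $(P',T')$.

Its curvature spheres are
\begin{equation}\label{GS}
GS_i/(GS_i,p).
\end{equation}
To see this, let $v$ be a principal direction at some point, and regard its curvature $\k$ as a constant. Differentiate $G(\k P-T)=\alpha P'+\beta T'$ along $v$. The result is that $\alpha\,dP'(v)+\beta\,dT'(v)$ lies in $\spn(P',T')\cap\{p,q\}^\perp=0$. Since $P'$ is an immersion, $\beta\ne0$, and \eqref{GS} follows.

From now on $\S$ is admissible and $0\le l<n$ is fixed. Let $\mathcal O$ be the set of those $G$ for which $G\S$ is a capillary immersion with $h>0$ and \eqref{static}. It is an open neighborhood of the identity in the stabilizer of $c$. By the proof of Theorem \ref{thm1}, all these $G\S$ are properly embedded in $\bar B$. On $\mathcal O$ we solve
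\begin{equation}\label{ode}
\dot G=AG,\qquad G(0)=\mathrm{id},\qquad A\xi=(\xi,e)\zeta-(\xi,\zeta)e,
\end{equation}
where
\[
\zeta=\lambda a+b,\qquad \lambda=\frac{I_{l+1}(G\S)}{I_l(G\S)}>0 .
\]
The map $A$ is skew-adjoint, annihilates $c$ and depends smoothly on $G$. So \eqref{ode} has a solution in $\mathcal O$ on a maximal interval $[0,t^*)$. Put $\S_t=G(t)\S$.

\begin{prop}\label{evol}
The hypersurfaces $\S_t$ have normal speed $\psi-\lambda\varphi$. Their lift and induced metric $g$ satisfy
\begin{equation}\label{PT}
\dot P=AP-V(\lambda P-T),\qquad \dot T=AT-V_\nu(\lambda P-T),\qquad \dot g=2V\,g\big((h-\lambda)\cdot,\cdot\big).
\end{equation}
Each curvature sphere $S$, with curvature $\k$ and $s=(S,e)$, satisfies
\begin{equation}\label{kdot}
\dot S=AS-sS,\qquad \dot\k=s(\lambda-\k).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eab}, $(A\xi,p)=(\xi,e)$ and $(A\xi,q)=-\lambda(\xi,e)$. The vectors $\dot P-AP$ and $\dot T-AT$ lie in $\spn(P,T)$, so they are determined by differentiating \eqref{norm}. This gives the first two equations. The third follows from $g=(dP,dP)$. The normal speed is $(\dot P,T)=(AP,T)=(Z,\zeta)=\psi-\lambda\varphi$. Finally, \eqref{kdot} follows from \eqref{GS} and $\k=-(S,q)$.
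\end{proof}

\subsection{Curvature estimates}

Let $\underline\k(t)$ and $\overline\k(t)$ be the least and the greatest principal curvature on $\S_t$. The quotient $H_{l+1}/H_l$ lies between them. By \eqref{positive}, so does $\lambda$:
\begin{equation}\label{lambda}
\underline\k(t)\le\lambda(t)\le\overline\k(t).
\end{equation}
Since $s>0$, equation \eqref{kdot} shows that $\underline\k$ is nondecreasing and $\overline\k$ is nonincreasing. The main estimate is the following one, and it is where admissibility is used.

\begin{prop}\label{lower}
There is $\delta>0$ such that $s\ge\delta$ for all curvature spheres of $\S_t$ and all $t\in[0,t^*)$.
\end{prop}

\begin{proof}
In a horoball, $(e,e)=0$ and $(\zeta,e)=\lambda+\cos\theta$. So \eqref{kdot} gives
\[
\dot s=s(\lambda+\cos\theta-s).
\]
The claim follows because $\lambda+\cos\theta\ge\underline\k(0)+\cos\theta>0$.

In a geodesic ball we first prove $G(t)\mathcal K\subset\mathcal K$. Let $\xi\in\mathcal K$, put $\chi=(G\xi,e)$, and let $\tau$ be the component of $G\xi$ in $\Pi$. Then
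\[
\dot\chi=\tau\cdot\zeta,\qquad \dot\tau=\chi\zeta,\qquad \zeta\in\mathcal C .
\]
Consider the locally Lipschitz function
\[
\Lambda=\chi+\min\{\tau\cdot\eta:\ \eta\in\mathcal C,\ |\eta|=1\}.
\]
Thus $G\xi\in\mathcal K$ if and only if $\chi>0$ and $\Lambda>0$. Let $\eta$ be a minimizer. Comparing it with $(\eta+\varepsilon\zeta)/|\eta+\varepsilon\zeta|$ for small $\varepsilon>0$ gives $\tau\cdot\zeta\ge(\tau\cdot\eta)(\eta\cdot\zeta)$. Hence, for almost every $t$,
\[
\dot\Lambda=\tau\cdot\zeta+\chi\,\zeta\cdot\eta\ge(\zeta\cdot\eta)\Lambda .
\]
So $\Lambda$ stays positive. Since $\dot\chi\ge|\zeta|(\Lambda-\chi)$, so does $\chi$.

The curvature spheres of $\S$ form a compact subset of the open cone $\mathcal K$. So there is $\varepsilon>0$ with $S-\varepsilon e\in\mathcal K$ for all of them. By the invariance just proved,
\[
(GS,e)\ge\varepsilon\,(Ge,e).
\]
Now $G$ is a Lorentz transformation of $\RR e\oplus\Pi$ and the identity on the orthogonal complement. In an orthonormal basis adapted to this splitting, its entries are bounded by $(Ge,e)\ge1$. Hence $0<(GS,p)\le C(Ge,e)$ with $C$ independent of $t$. By \eqref{GS}, $s\ge\varepsilon/C$.
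\end{proof}

From \eqref{kdot}, \eqref{lambda} and Proposition \ref{lower} we get, almost everywhere,
\[
\tfrac{d}{dt}\overline\k\le-\delta(\overline\k-\lambda),\qquad \tfrac{d}{dt}\underline\k\ge\delta(\lambda-\underline\k).
\]
Therefore
\begin{equation}\label{decay}
\overline\k(t)-\underline\k(t)\le C\exp(-\delta t).
\end{equation}

\subsection{Convergence to a cap}

\begin{prop}\label{conv}
We have $t^*=\infty$. There are a cap $C_{\theta,r}$ and times $t_i\to\infty$ such that $W_j(\S_{t_i})\to f_j(r)$ for all $0\le j\le n$.
\end{prop}

\begin{proof}
The functions $V$, $V_\nu$ and $\lambda$ are bounded. By \eqref{PT} and \eqref{decay}, the metrics $g(t)$ are uniformly equivalent.

Suppose that $t^*<\infty$. Then $G$, $P$ and $T$ solve linear equations with bounded coefficients, so they converge as $t\to t^*$. The limits of $P$ and $T$ satisfy \eqref{norm}, so the transform by $G(t^*)$ is defined. It is an immersion by the bound on the metrics. It satisfies $h\ge\underline\k(0)$, $s\ge\delta$ and $\p_\mu w=-\sin\theta$. Thus $G(t^*)\in\mathcal O$, contradicting maximality.

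By \eqref{decay}, $h$ converges uniformly to a constant $1/r\ge\underline\k(0)$. The diameters of $\S_t$ are bounded. After applying isometries of $B$, we may assume that the $\S_t$ stay in a compact set. The differential of $P/r-T$ is $dP\circ(1/r-h)$, which tends to zero. So along a sequence $t_i\to\infty$, the map $P/r-T$ converges uniformly to a constant null vector. This vector is orthogonal to $c$ by \eqref{bc}, so it is the curvature sphere of a cap $C_{\theta,r}$. Thus the points and normals of $\S_{t_i}$ approach those of $C_{\theta,r}$ uniformly.

Project a neighborhood of this cap in $\bar B$ onto it, along a transversal vector field tangent to $\p B$. For large $i$, the restriction to $\S_{t_i}$ is a local diffeomorphism that respects interiors and boundaries. It is then a covering of a disk, hence a diffeomorphism. So $\S_{t_i}\to C_{\theta,r}$ as $C^1$ graphs. Also $h$ converges uniformly, and so does $\hat h$ by \eqref{hprime}. Hence every term in \eqref{defW} converges.
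\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

By \eqref{var}, \eqref{Ik} and Proposition \ref{evol},
\[
\frac{d}{dt}W_j(\S_t)=I_{j+1}-\lambda I_j=I_j\Big(\frac{I_{j+1}}{I_j}-\frac{I_{l+1}}{I_l}\Big),\qquad 0\le j\le n .
\]
Theorem \ref{thm1} applies to every $\S_t$, so the quotients $I_{j+1}/I_j$ are nonincreasing in $j$. Hence $W_l$ is constant and $W_k$ is nonincreasing for $k>l$. Proposition \ref{conv} gives
\[
W_l(\S)=f_l(r),\qquad W_k(\S)\ge f_k(r),
\]
which is \eqref{main}.

If equality holds, then $W_k(\S_t)$ is constant, so $I_{k+1}/I_k=I_{l+1}/I_l$ at $t=0$. This forces equality in \eqref{quad}, and $\S$ is a cap by Theorem \ref{thm1}. The converse holds by the definition of $f_k$. \qed

\begin{rem}
In a geodesic ball with $\theta\le\frac\pi2$, inequality \eqref{main} also holds when only $h\ge0$, if the totally geodesic cap $r=\infty$ is allowed. Indeed, the proof of $\Psi\le0$ did not use strict convexity. Apply the one-parameter group generated by $\xi\mapsto(\xi,a)b-(\xi,b)a$, which fixes $c$. By \eqref{GS} and \eqref{pairings}, at $t=0$ we have $\dot\k=-(S,b)-\k(S,a)>0$. So $\S$ is a smooth limit of strictly convex $\theta$-capillary hypersurfaces.
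\end{rem}

\end{document}
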